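\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\kD}{\mathrm{D}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

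\begin{document}
\title[Coxeter polynomials]{Monic integer polynomials with constant term $\pm1$ are Coxeter polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every monic integer polynomial with constant term $\pm1$ is the Coxeter polynomial of a finite dimensional Gorenstein dg algebra.
This solves a problem of Lenzing and de la Pe\~na for Hom-finite Krull--Schmidt triangulated categories with a Serre functor.
For ordinary Gorenstein algebras, Mr\'oz asked whether the Coxeter polynomial is always palindromic or antipalindromic.
We confirm this for algebras built from positively graded ones by singular equivalences and triangular gluing, using a trace identity for ungraded bimodules.
\end{abstract}
\maketitle

\section{Introduction}
Consider a Hom-finite triangulated category $\mc{T}$ over a field $k$ which has a Serre functor $\nu$ and whose Grothendieck group is free of finite rank $n$.
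Its \emph{Coxeter transformation} is the automorphism $\Phi=-[\nu]$ of $K_0(\mc{T})$, and its \emph{Coxeter polynomial} $\varphi(t)$ is the characteristic polynomial of $\Phi$.
If the Euler form is nondegenerate, as it is for algebras of finite global dimension, then $\varphi$ is \emph{palindromic}, that is, $t^n\varphi(t^{-1})=\varphi(t)$.
In \cite{M}, Mr\'oz studied the degenerate case, which occurs for the perfect derived categories of Gorenstein algebras.
He proved
\begin{equation}\label{reciprocal}
t^n\varphi(t^{-1})=\pm\varphi(t)
\end{equation}
for gentle algebras and for selfinjective algebras.
When the sign is negative, $\varphi$ is called \emph{antipalindromic}.

The problem of Lenzing and de la Pe\~na, as formulated in \cite[Problem 2.8]{M}, asks which polynomials are Coxeter polynomials of categories or algebras in a given class; see \cite{LP} for background.
We solve it for Krull--Schmidt triangulated categories.
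No symmetry survives, and the only restriction is that $\Phi$ is invertible over $\Z$.

\begin{theorem}[Theorem \ref{thm-realization}]\label{intro-main}
For any field $k$ and any nonconstant $p\in\Z[t]$, the following conditions are equivalent.
\begin{itemize}
\item[{\rm (i)}] $p$ is monic and $p(0)=\pm1$.
\item[{\rm (ii)}] $p$ is the Coxeter polynomial of a Hom-finite Krull--Schmidt triangulated $k$-category with a Serre functor.
\item[{\rm (iii)}] $p$ is the Coxeter polynomial of $\per B$ for a finite dimensional Gorenstein dg $k$-algebra $B$.
\end{itemize}
\end{theorem}

The Krull--Schmidt property matters here, since without idempotent completeness one can shrink a Grothendieck group to any subgroup by passing to a dense subcategory \cite{T}.

The proof rests on bimodules over the dg algebra $k[\varepsilon]/(\varepsilon^2)$, $\deg\varepsilon=1$, whose left and right ranks can be prescribed independently.
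From these we build a triangular dg algebra which is isomorphic to its own reflection in the sense of Hughes and Waschb\"usch \cite{HW}.
The reflection acts on the Grothendieck group by the companion matrix of $p$, and a trivial extension turns it into a Serre functor.

For ordinary Gorenstein algebras, Mr\'oz asks whether (\ref{reciprocal}) always holds, and how to determine the sign \cite[Problems 3.12 (i), (ii)]{M}.
Our second result says that bimodules of the above kind do not exist over graded algebras.
In this paper, a finite dimensional algebra $A$ is called \emph{positively gradable} if it has a grading $A=\bigoplus_{i\geq0}A_i$ with $\gl A_0<\infty$.
Examples are all bound quiver algebras with homogeneous relations, in particular all monomial algebras.

\begin{theorem}[Theorem \ref{thm-graded}]\label{intro-trace}
Let $A$ be a positively gradable algebra over an algebraically closed field, and let $X$ be a complex of $A$-bimodules which is perfect on each side.
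Then $-\Lo_AX$ has the same trace on $K_0(\per A)$ and on $K_0(\fmod A)$.
\end{theorem}

The complex $X$ need not be gradable.
This freedom allows us to pass to algebras for which no grading is assumed.

\begin{theorem}[Theorem \ref{thm-coxeter}]\label{intro-coxeter}
Let $k$ be algebraically closed.
Let $\mc{C}$ be the smallest class of finite dimensional algebras which contains the positively gradable algebras and the algebras with nonsingular Cartan matrix, and which is closed under
\begin{itemize}
\item derived equivalences and singular equivalences of Morita type with level,
\item forming $\left(\begin{smallmatrix}B&M\\0&C\end{smallmatrix}\right)$, where $B,C\in\mc{C}$ and $M$ has finite projective dimension over $B$ or over $C$.
\end{itemize}
Then every Gorenstein algebra in $\mc{C}$ satisfies {\rm (\ref{reciprocal})}.
For a positively gradable one, the sign is $(-1)^m$, where $m$ is the order of vanishing at $1$ of the graded Cartan determinant.
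\end{theorem}

We do not settle the question of Mr\'oz for all Gorenstein algebras.
Proposition \ref{prop-converse} shows that it is equivalent to extending Theorem \ref{intro-trace} to all of them.

Theorems \ref{intro-trace} and \ref{intro-coxeter} are proved in Section \ref{section-trace}.
Section \ref{section-main} is independent of that section.

\begin{notation}
Modules are right modules unless stated otherwise, and dg algebras are graded cohomologically.
We put $\kD=\Hom_k(-,k)$, $\otimes=\otimes_k$ and $A^{\rm e}=A^{\rm op}\otimes A$.
We write $\ms{D}(A)$ for the derived category of $A$, $\thick X$ for the thick subcategory generated by $X$, and $\per A=\thick A$.
The Euler characteristic of a complex $X$ with finite dimensional total cohomology is $\chi(X)$.
As in \cite{M}, a triangulated category is \emph{Hom-finite} if $\bigoplus_{i\in\Z}\Hom(X,Y[i])$ is finite dimensional for all objects $X,Y$.
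\end{notation}

\section{Preliminaries}
\subsection{Gorenstein dg algebras}
This subsection collects the facts needed to define and compute Coxeter transformations.
Let $A$ be a finite dimensional dg algebra.
Then $\per A$ is Hom-finite and idempotent complete, hence Krull--Schmidt.

\begin{definition}
We call $A$ \emph{Gorenstein} if $\thick\kD A=\per A$ in $\ms{D}(A)$.
\end{definition}

For an ordinary algebra, this is the usual condition that $A$ has finite injective dimension on both sides, and then $\kD A$ is a two-sided tilting complex \cite{H3}.

\begin{lemma}\label{lem-serre}
If $A$ is Gorenstein, then $\nu=-\Lo_A\kD A$ is a Serre functor of $\per A$.
\end{lemma}
\begin{proof}
There is a bifunctorial isomorphism $\kD\Hom(X,Y)\simeq\Hom(Y,\nu X)$ for $X\in\per A$ and $Y\in\ms{D}(A)$ \cite[Section 10]{K}.
Since $\kD A\in\per A$, the functor $\nu$ is a right Serre functor of $\per A$, and such functors are fully faithful \cite[Section I.1]{RV}.
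Its essential image is therefore thick.
It contains $\kD A$, so it is all of $\per A$.
\end{proof}

By the Coxeter transformation and the Coxeter polynomial of $A$ we mean those of $\per A$.
We call $A$ \emph{positive} if $A^i=0$ for $i<0$, the differential vanishes on $A^0$, and $A^0=ke_1\times\cdots\times ke_n$ for orthogonal idempotents $e_i$.
This concerns the cohomological grading, and is unrelated to positive gradability.

\begin{lemma}\label{lem-K0}
If $A$ is positive, then $[e_1A],\ldots,[e_nA]$ form a basis of $K_0(\per A)$.
\end{lemma}
\begin{proof}
By Schn\"urer's theorem \cite{S}, every object of $\per A$ is isomorphic to a dg module having a finite filtration whose subquotients are shifts of the $e_iA$.
Thus these classes generate.
Applying $-\Lo_AA^0$ shows that they are linearly independent.
\end{proof}

\subsection{Biperfect complexes}
A complex of $A$-$B$-bimodules, or a dg bimodule, is \emph{biperfect} if it is perfect both as a left $A$-module and as a right $B$-module.
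Derived tensor products of biperfect complexes are biperfect.

For the rest of this subsection, $k$ is algebraically closed and algebras are ordinary finite dimensional algebras.
For a biperfect complex $X$ of $A$-$B$-bimodules, $-\Lo_AX$ preserves both perfect complexes and bounded complexes of finite dimensional modules.
It induces maps
\[
X_{\rm p}:K_0(\per A)\to K_0(\per B),\qquad X_{\rm m}:K_0(\fmod A)\to K_0(\fmod B).
\]

\begin{definition}
For $A=B$, the \emph{defect} of $X$ is $\delta_A(X):=\tr X_{\rm p}-\tr X_{\rm m}$.
We call $A$ \emph{balanced} if every biperfect complex of $A$-bimodules has defect zero.
\end{definition}

The defect is additive on triangles.
Since $\tr(fg)=\tr(gf)$, biperfect complexes ${}_AX_B$ and ${}_BY_A$ satisfy
\begin{equation}\label{cyclic}
\delta_A(X\Lo_BY)=\delta_B(Y\Lo_AX).
\end{equation}
The Cartan map $K_0(\per A)\to K_0(\fmod A)$ intertwines $X_{\rm p}$ and $X_{\rm m}$.
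Hence an algebra with nonsingular Cartan matrix is balanced.

\begin{lemma}\label{lem-reciprocal}
Let $T$ be a two-sided tilting complex of $A$-bimodules, and let $T^j$ be its $j$-th derived tensor power.
\begin{itemize}
\item[{\rm (a)}] We have $\delta_A(T^j)=\tr (T_{\rm p})^{j}-\tr (T_{\rm p})^{-j}$ for $j\geq1$.
\item[{\rm (b)}] If $A$ is balanced, then $\psi(t):=\det(t+T_{\rm p})$ satisfies $t^n\psi(t^{-1})=\det(T_{\rm p})\,\psi(t)$, where $n=\deg\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The Euler pairing $K_0(\per A)\times K_0(\fmod A)\to\Z$ is perfect and is preserved by the equivalence $-\Lo_AT$.
So $T_{\rm m}$ is the transpose of $(T_{\rm p})^{-1}$.

(b) By (a) and Newton's identities, $T_{\rm p}$ and its inverse have the same characteristic polynomial.
Thus $t^n\psi(t^{-1})=\det(T_{\rm p})\det(t+(T_{\rm p})^{-1})=\det(T_{\rm p})\,\psi(t)$.
\end{proof}

\section{Traces of bimodules}\label{section-trace}
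Here $k$ is algebraically closed, and all algebras are ordinary and finite dimensional.

\subsection{Positively gradable algebras}
Our goal in this subsection is Theorem \ref{thm-graded}.
We express the two traces as Euler characteristics of two members of one family of unbounded complexes, and compare them by the next lemma.

\begin{lemma}\label{lem-family}
Let $C_i$ $(i\in\Z)$ be finite dimensional vector spaces with $C_i=0$ for $i\ll0$.
Let $d_i(z):C_i\to C_{i-1}$ be linear maps which depend polynomially on $z\in k^2$ and form a complex $C(z)$ for each $z$.
Then $\chi(C(z))$ has the same value at all points $z$ where $C(z)$ has bounded homology.
\end{lemma}
\begin{proof}
Let $r_i$ be the maximal rank of $d_i(z)$.
It is attained on a nonempty Zariski open set.
Any two such sets meet, so $r_i+r_{i+1}\leq\dim C_i$.
If $H_i(C(z))=0$, then $\rk d_i(z)+\rk d_{i+1}(z)=\dim C_i$, which forces $\rk d_{i+1}(z)=r_{i+1}$.
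Hence, if $C(z)$ has bounded homology, then for all large $i$ we get
\[
\chi(C(z))=\sum_{j\leq i}(-1)^j\dim C_j-(-1)^ir_{i+1}.
\]
The right hand side does not involve $z$.
\end{proof}

Fix a grading $A=\bigoplus_{i\geq0}A_i$ with $\gl A_0<\infty$.
For $s\in k$, let $f_s$ be the algebra endomorphism of $A$ which multiplies $A_i$ by $s^i$.
Thus $f_1$ is the identity and $f_0$ is the projection onto $A_0$.
Let $X$ be a bounded complex of finite dimensional $A$-bimodules.
We write $X_{s,t}$ for $X$ with the left action twisted by $f_s$ and the right action twisted by $f_t$.
Let $C(s,t)$ be the Hochschild chain complex of $A$ with coefficients in $X_{s,t}$.
It is the total complex of $(X\otimes A^{\otimes m})_{m\geq0}$, and it represents $X_{s,t}\Lo_{A^{\rm e}}A$.

\begin{lemma}\label{lem-ends}
If $X$ is biperfect, then $C(1,0)$ and $C(0,1)$ have bounded homology, and
\[
\chi(C(1,0))=\tr X_{\rm m},\qquad \chi(C(0,1))=\tr X_{\rm p}.
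\]
\end{lemma}
\begin{proof}
Choose primitive idempotents $e_1,\ldots,e_n\in A_0$, one for each isomorphism class of simple modules.
Let $S_i$ and $S_i'$ be the corresponding simple right and left modules.
We view $A_0$-modules as $A$-modules through $f_0$.
Since $\gl A_0<\infty$, the bimodule $A_0$ has a finite resolution $Q$ by finitely generated projective $A_0$-bimodules \cite{H2}.
Write $[Q]=\sum_{i,j}q_{ij}[A_0e_i\otimes e_jA_0]$ in $K_0(\per A_0^{\rm e})$.
Tensoring $Q$ with simple modules gives
\begin{equation}\label{simples}
[S_i]=\sum_jq_{ij}[e_jA_0],\qquad [S_j']=\sum_iq_{ij}[A_0e_i].
\end{equation}
Recall that $(U\otimes V)\Lo_{A^{\rm e}}A\simeq V\Lo_AU$ for a complex $U$ of left modules and a complex $V$ of right modules.

The complex $X_{1,0}$ is quasi-isomorphic to $X\otimes_{A_0}Q$, which is a finite iterated extension of shifts of the complexes $Xe_i\otimes e_jA_0$.
As $Xe_i$ is perfect, $e_jA_0\Lo_AXe_i$ has bounded homology.
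So does $C(1,0)$, and (\ref{simples}) yields
\[
\chi(C(1,0))=\sum_{i,j}q_{ij}\,\chi(e_jA_0\Lo_AXe_i)=\sum_i\chi(S_i\Lo_AXe_i)=\tr X_{\rm m}.
\]
In the same way $X_{0,1}\simeq Q\otimes_{A_0}X$, and $e_jX$ is perfect.
Hence $C(0,1)$ has bounded homology, and
\[
\chi(C(0,1))=\sum_{i,j}q_{ij}\,\chi(e_jX\Lo_AA_0e_i)=\sum_j\chi(e_jX\Lo_AS_j')=\tr X_{\rm p}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-graded}
Every positively gradable algebra is balanced.
\end{theorem}
\begin{proof}
A biperfect complex is quasi-isomorphic to a bounded complex $X$ of finite dimensional bimodules.
The family $C(s,t)$ satisfies the assumptions of Lemma \ref{lem-family}.
So Lemma \ref{lem-ends} gives $\tr X_{\rm p}=\tr X_{\rm m}$.
\end{proof}

\subsection{Equivalences and gluing}
We now enlarge the class of algebras known to be balanced.
A \emph{singular equivalence of Morita type with level} $\ell$ \cite{W} consists of bimodules ${}_AM_B$ and ${}_BN_A$, finitely generated projective on each side, such that $M\otimes_BN\simeq\Omega^\ell_{A^{\rm e}}A$ and $N\otimes_AM\simeq\Omega^\ell_{B^{\rm e}}B$ up to projective bimodule summands.

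\begin{proposition}\label{prop-closure}
An algebra $A$ is balanced in each of the following cases.
\begin{itemize}
\item[{\rm (a)}] $A$ is derived equivalent, or singularly equivalent of Morita type with level, to a balanced algebra.
\item[{\rm (b)}] There is an idempotent $e$ such that $eAe$ and $A/AeA$ are balanced, $Ae$ and $eA$ are perfect over $eAe$, and the multiplication $Ae\Lo_{eAe}eA\to AeA$ is a quasi-isomorphism.
\item[{\rm (c)}] $A=\left(\begin{smallmatrix}B&M\\0&C\end{smallmatrix}\right)$, where $B$ and $C$ are balanced and $M$ has finite projective dimension over $B$ or over $C$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mc{N}$ consist of the biperfect complexes $U$ of $A$-bimodules such that $\delta_A(U\Lo_AZ)=0$ for all biperfect $Z$.
This is a triangulated subcategory of $\ms{D}(A^{\rm e})$, and we must show $A\in\mc{N}$.
By (\ref{cyclic}), $\mc{N}$ contains $X\Lo_BY$ whenever $B$ is balanced and ${}_AX_B$, ${}_BY_A$ are biperfect.
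Taking $B=k$, we see that $\mc{N}$ contains the finitely generated projective bimodules.

(a) For a derived equivalence, there are two-sided tilting complexes with $X\Lo_BY\simeq A$ \cite{R}.
For a singular equivalence, we get $\Omega^\ell_{A^{\rm e}}A\in\mc{N}$, and hence $A\in\mc{N}$.

(b) We have $AeA\simeq Ae\Lo_{eAe}eA\in\mc{N}$.
In particular $AeA$ is biperfect, so $\ol{A}:=A/AeA$ is perfect over $A$ on each side.
Thus $\ol{A}\simeq\ol{A}\Lo_{\ol{A}}\ol{A}$ lies in $\mc{N}$, and so does $A$.

(c) Suppose that $M$ is perfect over $B$, and let $e$ be the identity of $B$.
Then $Ae=B$, $AeA=eA=B\oplus M$ and $A/AeA=C$, so (b) applies.
In the other case, use the identity of $C$.
\end{proof}

\subsection{Coxeter polynomials of Gorenstein algebras}
For a grading $A=\bigoplus_{d\geq 0}A_d$ with $\gl A_0<\infty$, the graded Cartan matrix (cf.\ \cite{Wi}) is
\[
C(x):=\Bigl(\sum_{d}\dim(e_iA_de_j)\,x^d\Bigr)_{i,j}.
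\]
Its determinant $c(x)$ is nonzero, since $c(0)=\pm1$.

\begin{theorem}\label{thm-coxeter}
Let $A$ be a Gorenstein algebra with Coxeter polynomial $\varphi$ of degree $n$.
\begin{itemize}
\item[{\rm (a)}] If $A$ belongs to the class $\mc{C}$ of Theorem \ref{intro-coxeter}, then $t^n\varphi(t^{-1})=\pm\varphi(t)$.
\item[{\rm (b)}] If $A$ is positively gradable, then the sign is $(-1)^m$, where $m$ is the order of vanishing of $c(x)$ at $x=1$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) All algebras in $\mc{C}$ are balanced by Theorem \ref{thm-graded} and Proposition \ref{prop-closure}.
Lemma \ref{lem-reciprocal} (b) for $T=\kD A$ gives the equality, with sign $\det[\nu]$.

(b) The minimal graded projective resolution of $\kD(Ae_i)$ is also a minimal ungraded one, so it is finite.
Taking graded dimension vectors, we obtain $C(x^{-1})^{\rm T}=G(x)C(x)$, where $G(x)$ has entries in $\Z[x,x^{-1}]$ and $G(1)$ represents $[\nu]$.
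Hence $\det[\nu]$ is the value of $c(x^{-1})/c(x)$ at $x=1$, which is $(-1)^m$.
\end{proof}

Any affirmative answer to the question of Mr\'oz must prove the trace identity in general.

\begin{proposition}\label{prop-converse}
All Gorenstein algebras satisfy {\rm (\ref{reciprocal})} if and only if all Gorenstein algebras are balanced.
\end{proposition}
\begin{proof}
The `if' part is Lemma \ref{lem-reciprocal} (b).
For the converse, let $B$ be Gorenstein, let $M$ be a $B$-bimodule which is finitely generated projective on each side, and let $r\geq0$.
Let $A$ be the tensor algebra over $B\times B\times B$ of the bimodule with components $V_{12}=V_{23}=B$ and $V_{13}=M^{\oplus r}$, and let $e_1,e_2,e_3$ be the identities of the three factors.
A triangular matrix algebra with Gorenstein diagonal entries is Gorenstein if its bimodule has finite projective dimension on both sides \cite{C}.
Applying this twice, we see that $A$ is Gorenstein.
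By (\ref{reciprocal}), $[\nu]$ and its inverse have the same trace, so $\delta_A(\kD A)=0$ by Lemma \ref{lem-reciprocal} (a).

Tensor the standard exact sequence
\[
0\to\bigoplus_{i<j}Ae_i\otimes_BV_{ij}\otimes_Be_jA\to\bigoplus_iAe_i\otimes_Be_iA\to A\to0
\]
with $\kD A$.
Using (\ref{cyclic}), $e_j(\kD A)e_i=\kD(e_iAe_j)$ and $e_1Ae_3=B\oplus M^{\oplus r}$, we get
\[
0=\delta_A(\kD A)=\delta_B(\kD B)-r\,\delta_B(M\otimes_B\kD B)-r^2\,\delta_B(M\otimes_B\kD M).
\]
As $r$ is arbitrary, $\delta_B(M\otimes_B\kD B)=0$.
Truncating a projective bimodule resolution shows that any biperfect $X$ is quasi-isomorphic to a bounded complex of such bimodules $M$.
Hence $\delta_B(X\Lo_B\kD B)=0$.
Since $\kD B$ has a biperfect inverse, $B$ is balanced.
\end{proof}

\section{Proof of Theorem \ref{intro-main}}\label{section-main}
From now on $k$ is an arbitrary field.
We fix an integer polynomial
\[
p(t)=t^n+a_1t^{n-1}+\cdots+a_{n-1}t+a_n,\qquad n\geq1,\quad a_n=\pm1,
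\]
and put $a_0:=1$.
Choose $c\in\{-5,-6\}$ with $(-1)^c=-a_n$.
For a finite dimensional dg bimodule $U$, let $U^*:=\Hom_k(U,k[c])\simeq(\kD U)[c]$.
Evaluation gives an isomorphism $U\simeq U^{**}$ of dg bimodules.

Let $R:=k[\varepsilon]/(\varepsilon^2)$, with $\deg\varepsilon=1$ and zero differential.
By Lemma \ref{lem-K0}, $K_0(\per R)=\Z[R]$.
So a perfect right or left dg $R$-module has an integer \emph{rank}, which is additive on triangles and equals $1$ on $R$.
For a biperfect dg $R$-bimodule $U$, we denote its left and right ranks by $l(U)$ and $r(U)$.
Since $\kD R\simeq R[1]$ on each side, $U^*$ is again biperfect, and
\begin{equation}\label{dual-rank}
r(U^*)=(-1)^{c+1}l(U).
\end{equation}

Bimodules with different ranks on the two sides are familiar from species and from \cite{GLS}.
There the ratio of the ranks is fixed by a dimension count.
Over $R$ this count gives nothing, because $\chi(R)=0$.

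\begin{lemma}\label{lem-bimodules}
There are finite dimensional biperfect dg $R$-bimodules $U_1,\ldots,U_{n-1}$, concentrated in positive degrees, such that $r(U_j)=a_j$ and such that $U_{n-j}^*$ and $U_j$ are isomorphic as dg bimodules for all $j$.
\end{lemma}
\begin{proof}
Let $N$ have a basis $x_1,x_2$ in degree $0$ and $y_1,y_2$ in degree $1$, and put
\[
dx_1=0,\quad dx_2=y_1,\qquad x_1\varepsilon=y_1,\quad x_2\varepsilon=y_2,\qquad \varepsilon x_1=y_2,\quad\varepsilon x_2=0.
\]
This defines a dg $R$-bimodule, since every axiom to be checked is an equality in degree at least $2$.
As a right dg module, $N$ has the submodule $x_1R\simeq R$ with quotient $R$.
As a left dg module, it is the direct sum of $Rx_1\simeq R$ and the acyclic submodule $kx_2\oplus ky_1$.
So $N$ is biperfect with $l(N)=1$ and $r(N)=2$.

Hence $V:=N\oplus R[-1]$ satisfies $l(V)=0$ and $r(V)=1$.
For $1\leq j\leq n-1$, let $V_j:=V[-2]^{\oplus a_j}$ if $a_j\geq0$, and $V_j:=V[-1]^{\oplus(-a_j)}$ otherwise.
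Then $l(V_j)=0$ and $r(V_j)=a_j$, and $V_j$ lies in degrees $1,\ldots,4$.
Since $c\leq-5$, the bimodule $V_j^*$ also lies in positive degrees, and $r(V_j^*)=0$ by (\ref{dual-rank}).
Therefore $U_j:=V_j\oplus V_{n-j}^*$ has the required properties.
\end{proof}

We define a finite dimensional positive dg algebra
\[
A:=\begin{pmatrix}
R&U_1&U_2&\cdots&U_{n-1}\\
&R&U_1&\cdots&U_{n-2}\\
&&\ddots&\ddots&\vdots\\
&&&R&U_1\\
&&&&R
\end{pmatrix},
\]
in which the product of any two off-diagonal entries is zero.
Let $e_1,\ldots,e_n$ be the diagonal idempotents.
Let $\iota_j:\ms{D}(R)\to\ms{D}(A)$ be the restriction along the projection of $A$ onto its $j$-th diagonal entry, and put $\Delta_j:=\iota_jR$.
Note that $\Delta_n=e_nA$ and $\iota_n=-\otimes_Re_nA$.
In particular, $\iota_n$ is fully faithful.

\begin{lemma}\label{lem-delta}
We have $\per A=\thick(\Delta_1\oplus\cdots\oplus\Delta_n)$.
The classes $[\Delta_j]$ form a basis of $K_0(\per A)$, and
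\begin{equation}\label{projective-class}
[e_iA]=\sum_{d=0}^{n-i}a_d[\Delta_{i+d}].
\end{equation}
\end{lemma}
\begin{proof}
The submodules $e_iA(e_j+\cdots+e_n)$ filter $e_iA$ with subquotients $\Delta_i$ and $\iota_{i+d}U_d$ for $1\leq d\leq n-i$.
Since $U_d\in\per R$, we have $\iota_{i+d}U_d\in\thick\Delta_{i+d}$.
Descending induction on $i$ gives the first assertion, and $r(U_d)=a_d$ gives (\ref{projective-class}).
These equations are unitriangular, so Lemma \ref{lem-K0} completes the proof.
\end{proof}

The next step is a dg version of the derived equivalence between a triangular matrix algebra and its reflection; see \cite{HW,H1,L} for ordinary algebras.
The reflection deletes the last column and inserts its dual as a new first row, which amounts to moving one step along the repetitive algebra.
The isomorphisms $U_{n-j}^*\simeq U_j$ ensure that we get $A$ back.

\begin{proposition}\label{prop-reflection}
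There is a finite dimensional dg $A$-bimodule $W$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] $\thick W=\per A$ in $\ms{D}(A)$.
\item[{\rm (b)}] The left action $A\to\RHom_A(W,W)$ is a quasi-isomorphism.
\item[{\rm (c)}] The endomorphism $\theta$ of $K_0(\per A)$ given by $\theta[e_iA]=[e_iW]$ is represented by the companion matrix of $p$.
\end{itemize}
\end{proposition}
\begin{proof}
The last column $Ae_n$ is a two-sided dg ideal of $A$.
Put $\ol{A}:=A/Ae_n$.
Consider the dg $R$-$A$-bimodule $I:=(Ae_n)^*$, its sub-bimodule $Ie_n=\iota_nR^*$, and the quotient $\ol{I}:=I/Ie_n$.
For $j<n$ we have $\ol{I}e_j=U_{n-j}^*\simeq U_j$.
The off-diagonal entries of $A$ act on $\ol{I}$ by zero, since products of off-diagonal entries vanish in $A$.
Thus $\ol{I}$ is a dg $R$-$\ol{A}$-bimodule, and there is an isomorphism of dg algebras
\begin{equation}\label{periodic}
A\simeq\begin{pmatrix}R&\ol{I}\\0&\ol{A}\end{pmatrix}
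\end{equation}
which sends $e_1$ to the identity of $R$, and $e_i$ to $e_{i-1}\in\ol{A}$ for $i\geq2$.

Let $Y$ be the mapping cone of the projection $I\to\ol{I}$.
It is a dg $R$-$A$-bimodule containing $\ol{I}$ as a sub-bimodule.
Put $W:=Y\oplus\ol{A}$, and let $A$ act on the left through (\ref{periodic}) by
\[
\begin{pmatrix}u&x\\0&a\end{pmatrix}\begin{pmatrix}y\\b\end{pmatrix}
=\begin{pmatrix}uy+xb\\ab\end{pmatrix},\qquad\text{where }xb\in\ol{I}\subset Y.
\]
Then $W$ is a dg $A$-bimodule with $e_1W=Y$ and $e_iW=e_{i-1}\ol{A}$ for $i\geq2$.
The inclusion $(Ie_n)[1]\to Y$ is a quasi-isomorphism of bimodules, and $R^*\simeq R[c+1]$ as right modules.
Hence
\begin{equation}\label{cone}
Y\simeq\iota_nR^*[1]\simeq e_nA[c+2]\quad\text{in }\ms{D}(A).
\end{equation}

(a) As a right module, $Ae_n$ belongs to $\iota_n(\per R)=\thick e_nA$.
So (a) follows from (\ref{cone}) and the exact sequence $0\to Ae_n\to A\to\ol{A}\to0$.

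(b) Let $X$ be a dg $\ol{A}$-module.
Since $Xe_n=0$, we have $\RHom_A(Ae_n,X)=0$.
The same exact sequence then shows that the natural map
\begin{equation}\label{quotient-hom}
X=\Hom_A(\ol{A},X)\to\RHom_A(\ol{A},X)
\end{equation}
is a quasi-isomorphism.
We check the four blocks of (\ref{periodic}) in turn.

The map $\ol{A}\to\RHom_A(\ol{A},\ol{A})$ is a case of (\ref{quotient-hom}).
The map $\ol{I}\to\RHom_A(\ol{A},Y)$ is the composite of (\ref{quotient-hom}) for $X=\ol{I}$ with $\RHom_A(\ol{A},\ol{I})\to\RHom_A(\ol{A},Y)$.
The latter is a quasi-isomorphism because $\RHom_A(\ol{A},I)\simeq(\ol{A}e_n)^*=0$.
Next, $\RHom_A(Y,\ol{A})=0$ by (\ref{cone}) and $\ol{A}e_n=0$.
Finally, since $\iota_n$ is fully faithful, the map $R\to\RHom_A(Y,Y)$ is identified with the left action
\[
R\to\RHom_R(R^*,R^*)\simeq R^{**},
\]
which is a quasi-isomorphism.

(c) For $i\geq2$, the filtration in the proof of Lemma \ref{lem-delta} gives
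\[
\theta[e_iA]=[e_{i-1}\ol{A}]=\sum_{d=0}^{n-i}a_d[\Delta_{i-1+d}].
\]
Comparing with (\ref{projective-class}), we obtain $\theta[\Delta_i]=[\Delta_{i-1}]$ for $i\geq2$ by descending induction.
By (\ref{cone}), $\theta[e_1A]=(-1)^c[\Delta_n]=-a_n[\Delta_n]$.
Hence (\ref{projective-class}) for $i=1$ yields
\[
\theta[\Delta_1]=-a_1[\Delta_1]-\cdots-a_n[\Delta_n].
\]
In the basis $[\Delta_n],\ldots,[\Delta_1]$, this is the companion matrix of $p$.
\end{proof}

It remains to turn $W$ into a Serre functor.
Trivial extensions are a standard tool for such purposes; compare \cite{FGR} and \cite{Se}.
Choose an odd integer $m$ so large that $W':=W[m]$ is concentrated in negative degrees, and put
\[
B:=A\ltimes\kD W'.
\]
Thus $B=A\oplus\kD W'$, with $\kD W'$ a dg ideal of square zero.
It is a finite dimensional positive dg algebra with $B^0=A^0$.

\begin{theorem}\label{thm-realization}
The dg algebra $B$ is Gorenstein, $K_0(\per B)$ is free of rank $n$, and the Coxeter transformation of $B$ is represented by the companion matrix of $p$.
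\end{theorem}
\begin{proof}
As dg $A$-bimodules, $\kD B=W'\oplus\kD A$.
The right action of $B$ on the summand $W'$ gives a morphism
\[
\mu:W'\Lo_AB\to\kD B
\]
in the derived category of $A$-$B$-bimodules.
Over $A$, it is the direct sum of the identity of $W'$ and the evaluation map $W'\Lo_A\kD W'\to\kD A$.
The $k$-dual of the evaluation map is the left action
\[
A\to\kD(W'\Lo_A\kD W')\simeq\RHom_A(W',W').
\]
So $\mu$ is an isomorphism by Proposition \ref{prop-reflection} (b).
Applying $-\Lo_AB$ to Proposition \ref{prop-reflection} (a), we get $\thick\kD B=\per B$.
Hence $B$ is Gorenstein, and $\nu=-\Lo_B\kD B$ is a Serre functor of $\per B$ by Lemma \ref{lem-serre}.

By Lemma \ref{lem-K0}, the functor $-\Lo_AB$ identifies $K_0(\per A)$ with $K_0(\per B)$.
The isomorphism $\mu$ gives $\nu(e_iB)=e_i\kD B\simeq e_iW[m]\Lo_AB$.
Since $m$ is odd, $\Phi=-[\nu]$ corresponds to $\theta$.
Now apply Proposition \ref{prop-reflection} (c).
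\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-main}]
Theorem \ref{thm-realization} shows that (i) implies (iii).
By Lemma \ref{lem-serre}, (iii) implies (ii).
Finally (ii) implies (i), because a Coxeter transformation belongs to ${\rm GL}_n(\Z)$.
\end{proof}

\begin{example}
The polynomial $t^2-t-1$ is a Coxeter polynomial which is neither palindromic nor antipalindromic.
For $t^3-t-1$, with real root $\alpha>1$, the spectral radius of $\Phi$ is $\alpha$, while that of $\Phi^{-1}$ is $\sqrt{\alpha}$.
These two numbers agree whenever (\ref{reciprocal}) holds \cite[Proposition 3.8]{M}.
\end{example}

\begin{remark}
The dg algebra $R$ carries an additional grading by powers of $\varepsilon$, and yet $l(N)\neq r(N)$.
The proof of Theorem \ref{thm-graded} breaks down for $R$ at Lemma \ref{lem-family}.
Indeed, all the summands $N\otimes(k\varepsilon[1])^{\otimes j}$ of the normalized Hochschild complex lie in degrees $0$ and $1$, so its terms are infinite dimensional.
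\end{remark}

\end{document}
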